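\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NT}{\operatorname{NT}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title[Representing systems in an arbitrary order]{Representing systems of reproducing kernels \\ in an arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cauchy kernels at a separated subset of the disk form a representing system in $H^p$,
$1\le p<\infty$, for every enumeration if and only if the nontangential limit points of this subset have positive measure.
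We solve the same problem for the Bergman spaces, and we find the exact condition under which the Cauchy kernels
at regular polygons form a representing system in the disk algebra.
\end{abstract}

\maketitle

\section{Introduction and main results}

A sequence $\{x_n\}_{n\ge1}$ in a Banach space $X$ is called a {\it representing system} if each $x\in X$ is the sum
of a norm convergent series $\sum_n c_nx_n$ with complex coefficients (see the survey \cite{kor}).
Neither uniqueness of the coefficients nor unconditional convergence is assumed. Thus, unlike completeness
or the frame property, this property may be lost when the sequence is rearranged.

Complete systems and frames of reproducing kernels are traditionally described by the geometry of the
underlying set of points. We give a description of this kind for the systems which are representing
however the points are enumerated.

\subsection{Hardy spaces}
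Let $m$ be the normalized Lebesgue measure on the boundary $\T$ of the unit disk $\D$. For a countable set
$\Lambda\subset\D$ put
$$
\K(\Lambda)=\{k_\lambda\}_{\lambda\in\Lambda},\qquad k_\lambda(z)=\frac1{1-\bar\lambda z}.
$$
E.~Fricain, L.\,H.~Khoi and P.~Lef\`evre \cite{fkl} asked whether $\K(\Lambda)$ can be representing in $H^2$.
K.\,S.~Speransky and P.\,A.~Terekhin \cite{st1,st2} found examples of the form
\begin{equation}\label{loop}
\lambda_{k,j}=r_ke^{2\pi ij/n_k},\quad k\ge1,\ \ 0\le j<n_k,\qquad r_k\to1-,\qquad \inf_k n_k(1-r_k)>0,
\end{equation}
where the pairs $(k,j)$ are ordered lexicographically. A.~Baranov and T.~Batenev \cite{bb} showed that every
sequence \eqref{loop} works in $H^p$, $1<p<\infty$, and constructed denser systems for $H^1$ and for the disk algebra $A(\D)$.
They regarded a full description as out of reach and asked whether a representing set may have zero density,
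whether its closure may omit an arc of $\T$, and whether the sequences \eqref{loop} work in $H^1$ or in $A(\D)$
(Questions 1--3 in \cite{bb}). They also asked how to express the coefficients of $f$ through its values on $\Lambda$.

Two recent papers describe the sets which give expansions with coefficients in a space fixed in advance.
Batenev \cite{bat} does this for the spaces $(\bigoplus_k\ell^p_{n_k})_{\ell^1}$. B.\,H.~Haak \cite{haak}, building on a sampling
theorem of P.\,J.~Thomas \cite{tho}, does it for a space of unconditionally convergent series. In particular, he proves
that $\K(\Lambda)$ is representing in $H^p$, $1<p<\infty$, if almost every point of $\T$ is a nontangential limit point of $\Lambda$,
and he deduces a positive answer to Question 1. In both descriptions $\Lambda$ accumulates at every point of $\T$.
Batenev observed that this is not needed for sets with limit points inside the disk, and posed the following problem \cite[Section 3]{bat}.
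\medskip
\\
{\bf Problem.} {\it Suppose that $\K(\Lambda)$ is representing in $H^p$ and $\Lambda$ has no limit points in $\D$.
Must the closure of $\Lambda$ contain $\T$?}
\medskip

Denote by $\NT(\Lambda)$ the set of those $\zeta\in\T$ which are limits of points of $\Lambda$ lying in some Stolz angle
$\Gamma_\sigma(\zeta)=\{z\in\D:|\zeta-z|<\sigma(1-|z|)\}$, $\sigma>1$. A set is {\it separated} if the pseudohyperbolic
distance $\rho(z,w)=|z-w|/|1-\bar wz|$ between its distinct points is bounded away from zero.
Our main result puts no restriction on the coefficients.

\begin{theorem}\label{main}
Let $1\le p<\infty$ and let $\Lambda\subset\D$ be an infinite separated set, or a finite union of such sets.
The system $\K(\Lambda)$ is representing in $H^p$ for every enumeration of $\Lambda$ if and only if
$$
m(\NT(\Lambda))>0.
$$
\end{theorem}

Each implication holds in a stronger form. For the sufficiency no separation is needed, and the expansion is given
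by a single linear formula.

\begin{theorem}\label{pos}
Let $\{\lambda_n\}_{n\ge1}$ be any enumeration of a countable set $\Lambda\subset\D$ with $m(\NT(\Lambda))>0$.
Then there are numbers $a_{nj}$, $1\le j<n$, such that for all $p\in[1,\infty)$ and all $f\in H^p$
$$
f=\sum_{n\ge1}\Big(\sum_{j<n}a_{nj}f(\lambda_j)\Big)k_{\lambda_n},
$$
the series being convergent in $H^p$.
\end{theorem}

\begin{theorem}\label{neg}
Let an infinite set $\Lambda\subset\D$ be a finite union of separated sets, and let $m(\NT(\Lambda))=0$. Then $\Lambda$ has an enumeration
for which $\K(\Lambda)$ is not representing in any of the spaces $H^p$, $1\le p<\infty$.
\end{theorem}

Theorem \ref{pos} applies to the part of a hyperbolic lattice lying in an arbitrarily narrow sector.
This answers the above Problem in the negative and answers Question 2 of \cite{bb} with a separated set.
It also shows that all sequences \eqref{loop} are representing in $H^1$, and that the coefficients may be computed from finitely many
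values of $f$ (we do not claim a closed formula for $a_{nj}$). A linear choice of coefficients in $H^2$ was obtained in \cite{bat} for the
sequences \eqref{loop} with $n_k(1-r_k)\to\infty$. The negative result of that paper on linear methods refers to a stricter notion.

The order does matter: there is a separated sequence which is representing in every $H^p$ and has a rearrangement
which is representing in none (Remark \ref{point}). Separation cannot be omitted from Theorem \ref{neg}, because a dense subset of
$\{|z|<1/2\}$ is representing in any order \cite[Section 2]{bat}. For sets without limit points in $\D$, however, it can be replaced by
stability under small perturbations (Remark \ref{stable}).

To prove Theorem \ref{neg} we construct a curve of finite length in $H^\infty$, with a nonzero endpoint, whose zeros sweep out the set $\Lambda$.
The points of $\Lambda$ are then enumerated in the order in which they are met.

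\subsection{The disk algebra}
For uniform convergence even the condition $\NT(\Lambda)=\T$ is not sufficient. The following theorem completes the answer to Question 3 of \cite{bb}.

\begin{theorem}\label{disk}
The Cauchy kernels at the points \eqref{loop}, taken in the lexicographic order, form a representing system in $A(\D)$ if and only if
$$
\sum_{k\ge1}\Big(\log\frac1{1-r_k}\Big)^{-1}=\infty.
$$
\end{theorem}

For example, if $r_k=1-1/n_k$, then the choice $n_k=2^k$ gives a representing system in $A(\D)$, whereas $n_k=2^{k^2}$ does not.

\subsection{Bergman spaces}
Let $A^2_\alpha$, $\alpha>-1$, be the Bergman space with the weight $(1-|z|^2)^\alpha$. Its normalized reproducing kernels are
$e_\lambda(z)=(1-|\lambda|^2)^{1+\alpha/2}(1-\bar\lambda z)^{-2-\alpha}$. K.~Seip \cite{seip} proved that, for a separated set $\Lambda$,
the system $\{e_\lambda\}_{\lambda\in\Lambda}$ is a frame if and only if $D^-(\Lambda)>(1+\alpha)/2$, where
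$$
D^-(\Lambda)=\liminf_{r\to1-}\ \inf_{z\in\D}\ \Big(\log\frac1{1-r}\Big)^{-1}
\sum_{\lambda\in\Lambda:\ 1/2<\rho(z,\lambda)<r}\log\frac1{\rho(z,\lambda)}.
$$
Frames are representing in any order. We show that in $A^2_\alpha$ there are no other examples, even if only the natural order is used.

\begin{theorem}\label{berg}
For an infinite separated set $\Lambda\subset\D$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\{e_\lambda\}_{\lambda\in\Lambda}$ is representing in $A^2_\alpha$ for some enumeration in which $|\lambda_n|$ is nondecreasing;
\item[(ii)] $\{e_\lambda\}_{\lambda\in\Lambda}$ is representing in $A^2_\alpha$ for every enumeration;
\item[(iii)] $\{e_\lambda\}_{\lambda\in\Lambda}$ is a frame in $A^2_\alpha$, that is, $D^-(\Lambda)>(1+\alpha)/2$.
\end{enumerate}
\end{theorem}

The standard facts about Hardy spaces used below can be found in \cite{dur,gar}. The notation $a\lesssim b$ means that $a\le Cb$
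with a constant independent of the variable quantities, and $\hat f(n)$ denotes the $n$th Taylor coefficient of $f$.

\section{Proof of Theorem \ref{pos}}\label{secpos}

Two known ideas enter the proof. Quadratures over the shadows of the points of $\Lambda$, followed by averaging, were used by Haak \cite{haak}.
Repeating a finite sum many times with a small weight goes back to A.~Pe\l czy\'nski \cite{pel} and appears in \cite{bb,bat}.
Their combination allows us to work on an arbitrary set of positive measure.

Put $\langle f,g\rangle=\int_\T f\bar g\,dm$, so that $\langle k_\lambda,g\rangle=\overline{g(\lambda)}$ for $g\in H^1$,
and let $P$ be the Riesz projection. The {\it shadow} of $\lambda$ is $I_\lambda=\{\zeta\in\T:\lambda\in\Gamma_\sigma(\zeta)\}$. By the hypothesis
we can fix $\sigma$ for which the set
$$
E=\bigcap_{r<1}\ \bigcup_{\lambda\in\Lambda,\ |\lambda|>r}I_\lambda
$$
has positive measure. Let $\mathcal U$ be the linear space of operators $Uf=\sum_{i=1}^d\ell_i(f)h_i$, where $h_i\in H^\infty$ and each $\ell_i$ is a finite
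linear combination of evaluations at points of $\Lambda$. We write $\|U\|_{1,p}$ for the norm of an operator from $H^1$ to $H^p$.

\begin{lemma}\label{step}
Let $U\in\mathcal U$, $1<p<\infty$, $\eps>0$ and $N\ge0$. There exist $N'>N$ and functionals $c_n(f)=\sum_{j<n}a_{nj}f(\lambda_j)$,
$N<n\le N'$, such that the operators $U_nf=\sum_{\nu=N+1}^nc_\nu(f)k_{\lambda_\nu}$ satisfy
$$
\|U_{N'}-U\|_{1,p}<\eps,\qquad \min_{0\le t\le1}\|U_n-tU\|_{1,p}<\eps,\quad N<n\le N'.
$$
\end{lemma}

\begin{proof}
Let $1/p+1/q=1$. The functions $P\phi$, where $\phi\in L^\infty(\T)$ vanishes outside $E$, are dense in $H^p$. Indeed, a function
$g\in H^q$ which annihilates them vanishes a.e.\ on $E$, and so $g=0$. Hence we can choose such functions $\phi_1,\dots,\phi_d$ so that the operator
$\tilde Uf=\sum_i\ell_i(f)P\phi_i$ satisfies $\|\tilde U-U\|_{1,p}<\eps/3$.

For each $s\in\N$ the shadows of the points $\lambda_n$ with $n>s$ and $|\lambda_n|>1-1/s$ cover $E$. Choose a finite set $F_s$ of such indices
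and disjoint measurable sets $E_{s,n}\subset E\cap I_{\lambda_n}$, $n\in F_s$, which cover $E$ up to a set of measure less than $1/s$.
For bounded $\phi$ vanishing outside $E$ put
$$
T_s\phi=\sum_{n\in F_s}\Big(\int_{E_{s,n}}\phi\,dm\Big)k_{\lambda_n}.
$$
Let $g^*(\zeta)=\sup_{\Gamma_\sigma(\zeta)}|g|$. For $g\in H^q$ the nontangential maximal theorem gives
$$
\sum_{n\in F_s}\Big|\int_{E_{s,n}}\phi\,dm\Big|\,|g(\lambda_n)|\le\|\phi\|_\infty\int_\T g^*\,dm\lesssim\|\phi\|_\infty\|g\|_q.
$$
By duality, every subsum of $T_s\phi$ has $H^p$-norm at most $C\|\phi\|_\infty$, where $C$ depends only on $p$ and $\sigma$.
Since $|\zeta-\lambda_n|<\sigma/s$ on $E_{s,n}$, we have $\langle T_s\phi,z^l\rangle\to\langle P\phi,z^l\rangle$ for all $l\ge0$.
Therefore $T_s\phi\to P\phi$ weakly in $H^p$.

Apply Mazur's theorem to the vectors $(T_s\phi_1,\dots,T_s\phi_d)\in(H^p)^d$. For any $s_0$ it gives a convex combination $T$ of the operators $T_s$, $s>s_0$, such that
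$$
Wf=\sum_{i=1}^d\ell_i(f)\,T\phi_i\qquad\text{satisfies}\qquad\|W-U\|_{1,p}<2\eps/3.
$$
Here $Wf$ is a finite sum $\sum_{n>s_0}b_n(f)k_{\lambda_n}$, and each $b_n$ is a linear combination of $\ell_1,\dots,\ell_d$.
By convexity, each subsum of this sum defines an operator of norm at most $B=C\sum_i\|\ell_i\|\,\|\phi_i\|_\infty$. The number $B$ does not depend on $s_0$.

Fix an integer $M>3B/\eps$ and choose $M$ such operators $W_1,\dots,W_M$ successively. For $W_1$ take $s_0$ larger than $N$ and than the indices of all points
occurring in $\ell_1,\dots,\ell_d$. For $W_{l+1}$ take $s_0$ larger than all indices used in $W_l$. Define $c_n$ as the coefficients of $(W_1+\dots+W_M)/M$.
Every partial sum equals $(W_1+\dots+W_l)/M$ for some $0\le l\le M$, plus an operator of norm at most $B/M<\eps/3$.
So it differs from $(l/M)U$ by less than $\eps$, and the whole sum differs from $U$ by less than $2\eps/3$.
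\end{proof}

\noindent{\bf Proof of Theorem \ref{pos}.}
The functions $\overline{k_\lambda}$, $\lambda\in\Lambda$, and $z^n$, $n\ge1$, span a dense subspace of $C(\T)$. Indeed, by the theorem of F.~and M.~Riesz,
a measure annihilating them has the form $g\,dm$, where $g\in H^1$ vanishes on $\Lambda$. Then $g=0$ a.e.\ on $E$, whence $g=0$.
Approximating $\bar z^l$ by elements of this subspace, we see that each functional $f\mapsto\hat f(l)$ is a limit, in the norm of $(H^1)^*$, of linear combinations
of evaluations at points of $\Lambda$. Hence there is $R_j\in\mathcal U$ which differs from the $j$th Fej\'er operator by less than $1/j$ in the norm $\|\cdot\|_{1,\infty}$.
In particular, $R_jf\to f$ in $H^p$ for all $f\in H^p$, $1\le p<\infty$.

We define the functionals $c_n$ by induction and write $S_nf=\sum_{\nu\le n}c_\nu(f)k_{\lambda_\nu}$. Put $N_0=0$ and $S_0=0$.
If $c_n$ have been chosen for $n\le N_{j-1}$, apply Lemma \ref{step} with $U=R_j-S_{N_{j-1}}$, $p=j+1$, $\eps=1/j$ and $N=N_{j-1}$, and put $N_j=N'$. Then
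$\|S_{N_j}-R_j\|_{1,j+1}<1/j$. Moreover, for $N_{j-1}<n\le N_j$ there is $t\in[0,1]$ with
$$
\|S_n-(1-t)S_{N_{j-1}}-tR_j\|_{1,j+1}<1/j.
$$
Let $f\in H^p$. The first inequality shows that $S_{N_j}f\to f$ in $H^p$, and then the second one shows that $S_nf\to f$.
\qed

\begin{remark}\label{point}
Take the separated sequence \eqref{loop} with $n_k=2^k$ and $r_k=1-2^{-k}$. Here $E=\T$ for large $\sigma$. The proof of Lemma \ref{step} works with any arc in place of $E$,
and then $c_n\ne0$ only if the shadow of $\lambda_n$ meets this arc. Use the arc $\{\zeta\in\T:|\zeta-1|<1/j\}$ at the $j$th step and keep only the points with $c_n\ne0$.
We get a separated sequence, ordered by modulus and {\it converging to the single point} $1$, whose Cauchy kernels are representing in all $H^p$, $1\le p<\infty$.
By Theorem \ref{neg}, a suitable rearrangement of it is representing in none of these spaces.
\end{remark}

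\section{Representing systems and paths of functionals}\label{secdual}

The arguments of this section are a variant of the usual duality between representation and sampling (compare \cite{kor,ter}).
The only coefficient space involved is the space of all convergent series.

Let $c(X)$ be the space of convergent sequences $S=\{S_n\}_{n\ge1}$ in $X$ with the supremum norm. For a system $\{x_n\}$ consider its closed subspace
$$
Y=\{S\in c(X):\ S_n-S_{n-1}\in\C x_n\text{ for all }n\},\qquad S_0=0.
$$
The system is representing if and only if the map $S\mapsto\lim S_n$ sends $Y$ onto $X$. In this case the open mapping theorem gives a constant $C_0$ such that
every $x\in X$ has an expansion with
\begin{equation}\label{om}
\sup_N\Big\|\sum_{n\le N}c_nx_n\Big\|\le C_0\|x\|.
\end{equation}

\begin{lemma}\label{obst}
Let $\lambda_n\in\D$. Suppose that there are functions $G_n\in H^\infty$ such that
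$$
G_n(\lambda_n)=0,\qquad\sum_n\|G_{n+1}-G_n\|_\infty<\infty,\qquad G:=\lim_{n\to\infty}G_n\not\equiv0.
$$
Then $\{k_{\lambda_n}\}$ is not representing in $H^p$ for any $p\in[1,\infty)$.
\end{lemma}

\begin{proof}
Assume that it is representing in $H^p$. Let $B$ be the Blaschke product with the zeros $\lambda_1,\dots,\lambda_N$, and let $S_n$ be the partial sums of an expansion
of $BG$ satisfying \eqref{om}. The functions $g_n=BG_{\max(n,N)}$ vanish at $\lambda_n$ for all $n$, so $\langle S_n-S_{n-1},g_n\rangle=0$. Therefore
$$
\langle S_M,g_M\rangle=\sum_{n=1}^{M-1}\langle S_n,g_{n+1}-g_n\rangle.
$$
Let $M\to\infty$. Since $|B|=1$ on $\T$, we get
$$
\|G\|_2^2\le C_0\|G\|_p\sum_{n\ge N}\|G_{n+1}-G_n\|_\infty,
$$
which is false for large $N$.
\end{proof}

In the opposite direction we have a statement valid in any Banach space. It will be used for the disk algebra.

\begin{lemma}\label{suff}
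Suppose that every sequence $\Phi_n\in X^*$ with $\Phi_n(x_n)=0$ and $\sum_n\|\Phi_{n+1}-\Phi_n\|<\infty$ tends to zero.
Then $\{x_n\}$ is a representing system in $X$.
\end{lemma}

\begin{proof}
Fix $N$. Let $Y_N\subset Y$ consist of the sequences of partial sums of finite linear combinations of $x_n$, $n>N$. We claim that the closure of the absolutely
convex set $\{\lim S_n:S\in Y_N,\ \|S\|\le1\}$ contains the unit ball of $X$. Otherwise there are $\Phi\in X^*$ and $\theta<\|\Phi\|$ such that
$|\Phi(\lim S_n)|\le\theta\|S\|$ on $Y_N$. Extending this functional to $c(X)$, we obtain $\Psi,\Psi_n\in X^*$ with $\|\Psi\|+\sum_n\|\Psi_n\|\le\theta$ and
$$
\Phi(\lim S_n)=\Psi(\lim S_n)+\sum_n\Psi_n(S_n),\qquad S\in Y_N.
$$
Apply this identity to the series with the single term $x_n$, $n>N$. It shows that $\Phi_n=\Phi-\Psi-\sum_{\nu\ge n}\Psi_\nu$ annihilates $x_n$.
Put $\Phi_n=0$ for $n\le N$. The sequence $\Phi_n$ has finite length and tends to $\Phi-\Psi\ne0$, a contradiction.

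Thus, for any $y\in X$ and any $N$ there is a finite combination of $x_n$, $n>N$, which differs from $y$ by at most $\|y\|/2$ and whose partial sums do not exceed $\|y\|$ in norm.
Apply this to $x$ and then to the successive remainders, each time taking $N$ beyond all indices already used. The resulting series converges to $x$.
\end{proof}

\section{Proof of Theorem \ref{neg}}\label{secneg}

For an arc $J\subset\T$ write $|J|=m(J)$ and $Q(J)=\{r\zeta:\zeta\in J,\ 1-|J|\le r<1\}$. For a separated set the disks $\{|z-\lambda|<c(1-|\lambda|)\}$ are disjoint
if $c$ is small. Comparing areas, we see that under the hypothesis of the theorem $\Lambda$ has no limit points in $\D$ and
\begin{equation}\label{area}
\sum_{\lambda\in\Lambda\cap Q(J)}(1-|\lambda|)^2\le C_\Lambda|J|^2
\end{equation}
for all arcs with $|J|\le1/2$. For such an arc, with the center $\xi$, put
$$
u_J(z)=\frac{|J|}{1-(1-|J|)\bar\xi z}.
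$$
Then $|u_J|\le1$ in $\overline\D$ and $\int_\T|u_J|^2dm\le|J|$.

The first step is to pass through all points of one box by a path whose length does not depend on their number. A simple zero moving along $J$ would miss a point $\lambda$
by an error of order $(1-|\lambda|)/|J|$, and the sum of these errors is unbounded. We therefore move a double zero and use \eqref{area}.

\begin{lemma}\label{box}
There is a constant $K$, depending only on $C_\Lambda$, with the following property. For any arc $J$ with $|J|\le1/2$ and any finite set $Z\subset\Lambda\cap Q(J)$
there are functions $\psi_t\in A(\D)$, $0\le t\le1$, such that $\psi_0=\psi_1=0$,
\begin{equation}\label{lip}
|\psi_t(z)-\psi_s(z)|\le K|t-s|\,|u_J(z)|^2,\qquad z\in\overline\D,
\end{equation}
and each point of $Z$ is a zero of $1+\psi_t$ for some $t$.
\end{lemma}

\begin{proof}
Write $u=u_J$ and $v=u^{-2}$. For $z$ in the closure of $Q(J)$ we have $|1-(1-|J|)\bar\xi z|\le(2+\pi)|J|\le6|J|$. Hence, on this closure,
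\begin{equation}\label{vv}
|v(z)|\le36,\qquad|v(z)-v(z')|\le12\,\frac{|z-z'|}{|J|}.
\end{equation}
For $\lambda\in Z$ put $\lambda^*=\lambda/|\lambda|$. The function
$$
\big(1-v(\lambda^*)u^2\big)^2-\big(v(\lambda)-v(\lambda^*)\big)^2u^4
$$
vanishes at $\lambda$, because $v(\lambda)u(\lambda)^2=1$. It equals $1+x_\lambda'u^2+x_\lambda''u^4$, where
$$
x_\lambda=(x_\lambda',x_\lambda'')=\Big(-2v(\lambda^*),\ v(\lambda^*)^2-\big(v(\lambda)-v(\lambda^*)\big)^2\Big)\in\C^2.
$$
We equip $\C^2$ with the $\ell^1$-norm. By \eqref{vv}, for $\lambda,\mu\in Z$,
$$
\|x_\lambda\|\lesssim1,\qquad
\|x_\lambda-x_\mu\|\lesssim\frac{|\lambda^*-\mu^*|}{|J|}+\frac{(1-|\lambda|)^2+(1-|\mu|)^2}{|J|^2}.
$$
List the points of $Z$ in the order in which $\lambda^*$ occur along $J$. Consider the polygonal line which starts at $0$, visits the points $x_\lambda$ in this order and returns to $0$.
By the last estimates and \eqref{area}, its length is at most some $K=K(C_\Lambda)$. Let $t\mapsto(x'(t),x''(t))$, $0\le t\le1$, be its parametrization with constant speed.
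Since $|u|\le1$, the functions $\psi_t=x'(t)u^2+x''(t)u^4$ have the required properties.
\end{proof}

The second step is to run through many boxes at the same time.

\begin{lemma}\label{par}
Let $J_1,\dots,J_d$ be arcs with $|J_i|\le1/2$, let $Z\subset\Lambda\cap\bigcup_iQ(J_i)$ be finite, and put $w=\sum_i|u_{J_i}|^2$.
There are functions $F_t\in A(\D)$, $0\le t\le1$, such that $F_0=F_1=1$,
$$
|F_t-F_s|\le K|t-s|\,we^{Kw}\quad\text{on }\T,
$$
and each point of $Z$ is a zero of some $F_t$.
\end{lemma}

\begin{proof}
Let $\psi_{i,t}$ be given by Lemma \ref{box} for $J_i$ and $Z\cap Q(J_i)$, and put $F_t=\prod_i(1+\psi_{i,t})$. By \eqref{lip},
$|1+\psi_{i,t}|\le\exp(K|u_{J_i}|^2)$ for all $t$. Changing the factors one at a time from $1+\psi_{i,s}$ to $1+\psi_{i,t}$ and using \eqref{lip} again, we get the estimate.
\end{proof}

Finally, we join these closed paths with the help of an outer function. This step is modelled on the known construction of a bounded analytic function tending to zero along
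a discrete set with $m(\NT(\Lambda))=0$ (see \cite{hay}).
\medskip

\noindent{\bf Proof of Theorem \ref{neg}.}
For $\lambda\in\Lambda\setminus\{0\}$ let $J_\lambda$ be the smallest half-open dyadic arc which contains $\lambda/|\lambda|$ and satisfies $|J_\lambda|\ge1-|\lambda|$.
Then $\lambda\in Q(J_\lambda)$ and $|J_\lambda|<2(1-|\lambda|)$, so $\lambda\in\Gamma_{14}(\zeta)$ for all $\zeta\in J_\lambda$. Consequently,
$$
\bigcap_{r<1}\ \bigcup_{|\lambda|>r}J_\lambda\subset\NT(\Lambda).
$$
The right-hand side has measure zero. Hence there are radii $1/2\le r_1<r_2<\dots$ tending to $1$ with $m\big(\bigcup_{|\lambda|>r_j}J_\lambda\big)\le4^{-j}$.
Split $\Lambda$ into the finite sets
$$
\Lambda_0=\Lambda\cap\{|z|\le r_1\},\qquad\Lambda_j=\Lambda\cap\{r_j<|z|\le r_{j+1}\},\quad j\ge1.
$$

For $j\ge1$ the maximal arcs among $J_\lambda$, $\lambda\in\Lambda_j$, are disjoint, their total length is at most $4^{-j}$, and their boxes cover $\Lambda_j$.
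Apply Lemma \ref{par} to these arcs and to $Z=\Lambda_j$. We obtain functions $F_{j,t}$ and $w_j$ with $\int_\T w_j\,dm\le4^{-j}$.
For each $\lambda\in\Lambda_j$ fix $t(\lambda)\in[0,1]$ such that $F_{j,t(\lambda)}(\lambda)=0$.

The function $W=\sum_{j\ge1}2^jw_j$ is integrable on $\T$. Let $G\in H^\infty$ be an outer function with $|G|=e^{-(K+1)W}$ a.e.\ on $\T$. Then
$$
|G|\,w_je^{Kw_j}\le w_je^{-2^jw_j}\le2^{-j}\quad\text{a.e.\ on }\T,
$$
and therefore
\begin{equation}\label{len}
\|GF_{j,t}-GF_{j,s}\|_\infty\le K2^{-j}|t-s|,\qquad GF_{j,0}=GF_{j,1}=G.
\end{equation}
Enumerate $\Lambda$ by listing $\Lambda_0,\Lambda_1,\Lambda_2,\dots$ in turn, the points of each $\Lambda_j$, $j\ge1$, being arranged so that $t(\lambda)$ is nondecreasing.
Put $G_n=0$ if $\lambda_n\in\Lambda_0$, and $G_n=GF_{j,t(\lambda_n)}$ if $\lambda_n\in\Lambda_j$, $j\ge1$. Then $G_n(\lambda_n)=0$. By \eqref{len}, $G_n\to G$ and
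$$
\sum_n\|G_{n+1}-G_n\|_\infty\le\|G\|_\infty+K\sum_{j\ge1}2^{-j}<\infty.
$$
It remains to apply Lemma \ref{obst}.
\qed
\medskip

Theorem \ref{main} is the combination of Theorems \ref{pos} and \ref{neg}.

\begin{remark}\label{stable}
Let $\Lambda$ be any infinite set without limit points in $\D$, and fix $\eps\in(0,1)$ and $p\in[1,\infty)$. Consider all sequences obtained by moving each point of $\Lambda$
by a pseudohyperbolic distance at most $\eps$ and enumerating the result (repetitions are allowed). {\it All these sequences give representing systems in $H^p$ if and only if
$m(\NT(\Lambda))>0$.} Indeed, such perturbations preserve $\NT(\Lambda)$, so the sufficiency follows from Theorem \ref{pos}. For the necessity, move each point to a nearest point of
a maximal $\eps$-separated subset of $\Lambda$. Enumerate this subset as in Theorem \ref{neg} and list the finitely many copies of each point consecutively.
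\end{remark}

\section{Representing systems in $A(\D)$}\label{secdisk}

In this section we prove Theorem \ref{disk}. Put $L_k=\log\frac1{1-r_k}$.

\subsection{Sufficiency}
For $\Phi\in A(\D)^*$ put $g_\Phi(\lambda)=\overline{\Phi(k_\lambda)}$. This function determines $\Phi$, and
$$
g_\Phi(\lambda)=\int_\T\frac{d\mu(\zeta)}{1-\lambda\bar\zeta}
$$
for a measure $\mu$ with $\|\mu\|=\|\Phi\|$. By Kolmogorov's theorem, $g_\Phi\in H^{1/2}$ and $\int_\T|g_\Phi|^{1/2}dm\lesssim\|\Phi\|^{1/2}$.

Let $\nu_k=n_k^{-1}\sum_j\delta_{\lambda_{k,j}}$. Since $n_k(1-r_k)$ is bounded below, the Carleson constants of the measures $\nu_k$ are bounded.
By the Carleson embedding theorem,
\begin{equation}\label{carl}
\int|g|^{1/2}d\nu_k\lesssim\int_\T|g|^{1/2}dm,\qquad\lim_{k\to\infty}\int|g|^{1/2}d\nu_k=\int_\T|g|^{1/2}dm,\qquad g\in H^{1/2}.
\end{equation}
Here the second relation is clear for polynomials and extends to $H^{1/2}$ by the first one. Also, for large $k$ and all $\zeta\in\T$,
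$$
\int\frac{d\nu_k(\lambda)}{|1-\lambda\bar\zeta|}\lesssim\frac1{n_k(1-r_k)}+\int_0^\pi\frac{d\theta}{1-r_k+\theta}\lesssim L_k,
$$
whence
\begin{equation}\label{logb}
\int|g_\Phi|\,d\nu_k\lesssim L_k\|\Phi\|.
\end{equation}

Assume that $\sum_k1/L_k=\infty$. Let $\{\Phi_{k,j}\}$ be a sequence of finite length in $A(\D)^*$ with $\Phi_{k,j}(k_{\lambda_{k,j}})=0$, and let $\Phi$ be its limit.
By Lemma \ref{suff}, it suffices to show that $\Phi=0$. Write $g_{k,j}=g_{\Phi_{k,j}}$ and $v_k=\sum_{j=1}^{n_k-1}\|\Phi_{k,j}-\Phi_{k,j-1}\|$. As $g_{k,j}(\lambda_{k,j})=0$, we have
$$
|g_{k,0}|\le\sum_{j=1}^{n_k-1}|g_{k,j}-g_{k,j-1}|\quad\text{on the support of }\nu_k.
$$
So \eqref{logb} gives $\int|g_{k,0}|\,d\nu_k\lesssim L_kv_k$. By \eqref{carl} and the Cauchy--Schwarz inequality,
$$
\int|g_\Phi|^{1/2}d\nu_k\lesssim\|\Phi-\Phi_{k,0}\|^{1/2}+(L_kv_k)^{1/2}.
$$
Since $\sum_kv_k<\infty$ and $\sum_k1/L_k=\infty$, we have $\liminf_kL_kv_k=0$. Now \eqref{carl} shows that $g_\Phi=0$, and so $\Phi=0$.

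\subsection{Necessity}
We estimate the contribution of one circle to a given Taylor coefficient. For $\ell>e$ put
$$
\omega_\ell(L)=\begin{cases}1,&|L-\ell|\le2\log\ell,\\ |L-\ell|^{-1},&|L-\ell|>2\log\ell.\end{cases}
$$

\begin{lemma}\label{circ}
Let $0<r<1$ and $\lambda_j=re^{i\theta_j}$, where $0\le\theta_0<\dots<\theta_{n-1}<2\pi$. Suppose that all partial sums of $T=\sum_jc_jk_{\lambda_j}$ have norm at most $1$ in $A(\D)$.
Then for all integers $s$ exceeding an absolute constant
$$
|\hat T(s)|\le12\pi\,\omega_\ell(L),\qquad\text{where}\quad\ell=\log s,\quad L=\log\frac1{1-r}.
$$
\end{lemma}

\begin{proof}
We have $\hat T(s)=r^s\sum_jc_je^{-is\theta_j}$ and $|\hat T(s)|\le1$. This settles the case $|L-\ell|\le2\log\ell$.

Let $L<\ell-2\log\ell$, so that $s(1-r)>\ell^2$. Evaluating the partial sums at $0$, we see that $|c_0+\dots+c_j|\le1$. Summation by parts gives, for large $\ell$,
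$$
|\hat T(s)|\le(1+2\pi s)r^s\le(1+2\pi e^\ell)e^{-\ell^2}\le\frac1\ell\le\frac1{\ell-L}.
$$

Let $L>\ell+2\log\ell$. Denote by $T_t$ the sum of the terms $c_jk_{\lambda_j}$ for which $t-\theta_j\in[0,\pi)$ modulo $2\pi$. The indices of these terms form either one interval
or an initial and a final interval. Hence $\|T_t\|_\infty\le3$. On the other hand,
$$
\frac1{2\pi}\int_0^{2\pi}T_t(e^{it})e^{-ist}\,dt=\gamma\sum_jc_je^{-is\theta_j},\qquad
\gamma=\frac1{2\pi}\int_0^\pi\frac{e^{-isx}\,dx}{1-re^{ix}}.
$$
Thus $|\hat T(s)|\le3/|\gamma|$. Expanding the integrand into a geometric series, we find
$$
2\pi\operatorname{Im}\gamma=2\sum_{l\ge-s,\ l\text{ odd}}\frac{r^{s+l}}l\ge r^s\log\frac{1+r}{1-r}-2-\log s\ge r^sL-\ell-2.
$$
For large $\ell$ we have $(1-r^s)L\le s(1-r)L=Le^{\ell-L}\le1$. Therefore $2\pi|\gamma|\ge L-\ell-3\ge(L-\ell)/2$, and the estimate follows.
\end{proof}

Assume that $\sum_k1/L_k<\infty$ and that the system is representing in $A(\D)$. Expand $z^s$ so that \eqref{om} holds. The partial sums within each circle have norm at most $2C_0$.
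Taking the $s$th Taylor coefficient and using Lemma \ref{circ}, we get
\begin{equation}\label{one}
1\lesssim\sum_k\omega_{\log s}(L_k)
\end{equation}
for all large $s$. Let $N=2^d$ be large, and average \eqref{one} over $s=2^i$, $N\le i<2N$. The numbers $\log s$ form an arithmetic progression with the difference $\log2$.
So the average of $\omega_{\log s}(L)$ is $O(d/N)$ uniformly in $L$, and it is $O(1/L)$ when $L\ge4N$. Hence
\begin{equation}\label{two}
1\lesssim d\,b_d+\sum_{k:\ L_k\ge2^{d+2}}\frac1{L_k},\qquad b_d=2^{-d}\,\#\{k:L_k<2^{d+2}\}.
\end{equation}
But $\sum_{d\ge0}b_d\le8\sum_k1/L_k<\infty$, so $\liminf_dd\,b_d=0$. The sum in \eqref{two} tends to zero as well. This contradiction completes the proof of Theorem \ref{disk}.
\qed

\section{Proof of Theorem \ref{berg}}\label{secberg}

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear, so we assume (i) and prove the frame inequalities. In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $A^2_\alpha$.
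Put $\kappa=\alpha+1>0$. Then $\|g\|^2=\sum_n\beta_n|\hat g(n)|^2$ with $\beta_n\asymp(n+1)^{-\kappa}$, and $(g,e_\lambda)=(1-|\lambda|^2)^{1+\alpha/2}g(\lambda)$. For $k\ge0$ let
$$
\Lambda_k=\{\lambda\in\Lambda:2^{-k-1}<1-|\lambda|\le2^{-k}\},\qquad[g]_k=\Big(\sum_{\lambda\in\Lambda_k}|(g,e_\lambda)|^2\Big)^{1/2}.
$$

For a small fixed $c>0$ the disks of radius $c2^{-k}$ centered at the points of $\Lambda_k$ are disjoint and lie in the annulus $1-2^{1-k}\le|z|\le1-2^{-k-2}$.
By the subharmonicity of $|g|^2$,
$$
[g]_k^2\lesssim2^{-k\kappa}\sum_n|\hat g(n)|^2(1-2^{-k-2})^{2n}.
$$
Put $y_n=\log_2(n+1)$. Applying the inequality $x^\kappa e^{-x/2}\lesssim\min(x,1/x)^\kappa$ with $x=(n+1)2^{-k}$, we obtain
\begin{equation}\label{loc}
[g]_k^2\lesssim\sum_n\beta_n|\hat g(n)|^2\,2^{-\kappa|y_n-k|}.
\end{equation}
Summation over $k$ gives the upper frame inequality.

Next we show that
\begin{equation}\label{l1}
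\|g\|\lesssim\sum_k[g]_k,\qquad g\in A^2_\alpha.
\end{equation}
The sets $\Lambda_k$ are separated, and $\sum_{\lambda\in\Lambda_k}(1-|\lambda|)\delta_\lambda$ are Carleson measures, both uniformly in $k$.
By the theorems of Carleson and Shapiro--Shields, $\Lambda_k$ are interpolating sets for $H^2$ with uniform constants. Given numbers $c_\lambda$, $\lambda\in\Lambda_k$, we can therefore find $h\in H^2$
such that $f=z^{2^k-1}h$ satisfies $(f,e_\lambda)=c_\lambda$ on $\Lambda_k$ and $\|h\|_{H^2}^2\lesssim2^{k\kappa}\sum|c_\lambda|^2$. Here we used that $|\lambda|^{2^k-1}\ge1/e$ on $\Lambda_k$.
Then $\|f\|^2\lesssim2^{-k\kappa}\|h\|_{H^2}^2\lesssim\sum|c_\lambda|^2$. Pairing $f$ with $\sum c_\lambda e_\lambda$, we get
$$
\sum_{\lambda\in\Lambda_k}|c_\lambda|^2\lesssim\Big\|\sum_{\lambda\in\Lambda_k}c_\lambda e_\lambda\Big\|^2.
$$
Now take an expansion $g=\sum c_\lambda e_\lambda$ satisfying \eqref{om}. In the enumeration from (i) each $\Lambda_k$ is a block of consecutive points, so
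$\sum_{\Lambda_k}|c_\lambda|^2\lesssim\|g\|^2$ for all $k$. Hence $\|g\|^2=\sum_k\sum_{\Lambda_k}c_\lambda(e_\lambda,g)\lesssim\|g\|\sum_k[g]_k$, which proves \eqref{l1}.

It remains to replace the $\ell^1$-norm in \eqref{l1} by the $\ell^2$-norm. We use slowly varying cutoffs, a device familiar from the theory of matrices with off-diagonal decay (see, e.g., \cite{abk}).
Let $\chi(x)=\cos(\pi x/2)$ for $|x|\le1$ and $\chi(x)=0$ otherwise. For $N\in\N$ and $j\in\mathbb Z$ put
$$
\chi_j(y)=\chi(y/N-j),\qquad g_j(z)=\sum_n\chi_j(y_n)\hat g(n)z^n,\qquad\eps_{j,k}=[g_j-\chi_j(k)g]_k.
$$
The constants below do not depend on $N$. Since $\sum_j\chi_j^2=1$, we have $\|g\|^2=\sum_j\|g_j\|^2$. Apply \eqref{l1} to each $g_j$:
\begin{equation}\label{split}
\|g\|^2\lesssim\sum_j\Big(\sum_k\chi_j(k)[g]_k\Big)^2+\sum_j\Big(\sum_k\eps_{j,k}\Big)^2.
\end{equation}
Each $\chi_j$ is nonzero at no more than $2N$ integers, so the first sum is at most $2N\sum_k[g]_k^2$.

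For the second sum put $\tau_{j,k}=1+(k/N-j)^2$. Then $\sum_k\tau_{j,k}^{-1}\lesssim N$. For fixed $y$ and $k$ the difference $\chi_j(y)-\chi_j(k)$ is nonzero for at most four values of $j$,
and for these values $|k/N-j|\le1+|y-k|$. Consequently,
$$
\sum_j\tau_{j,k}|\chi_j(y)-\chi_j(k)|^2\lesssim N^{-2}(1+|y-k|)^4.
$$
By the Cauchy--Schwarz inequality and by \eqref{loc}, applied to $g_j-\chi_j(k)g$,
$$
\sum_j\Big(\sum_k\eps_{j,k}\Big)^2\lesssim N\sum_{j,k}\tau_{j,k}\eps_{j,k}^2
\lesssim\frac1N\sum_n\beta_n|\hat g(n)|^2\sum_k\frac{(1+|y_n-k|)^4}{2^{\kappa|y_n-k|}}\lesssim\frac{\|g\|^2}N.
$$
For large $N$ this term is absorbed by the left-hand side of \eqref{split}, and we obtain the lower frame inequality $\|g\|^2\lesssim\sum_k[g]_k^2$.
\qed

\section{Open questions}

Theorem \ref{main} does not say which enumerations of a set with $m(\NT(\Lambda))=0$ give representing systems. Remark \ref{point} shows that such enumerations may exist,
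so the analogue of the implication (i)$\Rightarrow$(ii) in Theorem \ref{berg} fails for the Hardy spaces.
\medskip
\\
{\bf Question 1.} {\it Which separated sequences, ordered by modulus, give representing systems in $H^p$? Does the answer depend on $p\in[1,\infty)$?}
\medskip

By Theorem \ref{disk}, a separated set with $\NT(\Lambda)=\T$ may have an enumeration which is not representing in the disk algebra.
\medskip
\\
{\bf Question 2.} {\it Is there a separated set $\Lambda$ such that $\K(\Lambda)$ is representing in $A(\D)$ for every enumeration?}
\medskip

For a set without limit points in $\D$, the condition $m(\NT(\Lambda))>0$ means that no nonzero function in $H^\infty$ tends to zero along $\Lambda$ \cite{hay}.
In this form Theorem \ref{main} has a natural counterpart for smaller spaces.
\medskip
\\
{\bf Question 3.} {\it Let $\Lambda$ be separated. Are the reproducing kernels of the Dirichlet space at $\Lambda$ representing in every order precisely when
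no nonzero function of this space tends to zero along $\Lambda$?}

\end{document}
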